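\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ecal}{\mathcal{E}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Sharp Ladyzhenskaya and Sobolev constants\\ on tori, squares and cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best constant in the Gagliardo--Nirenberg inequalities for functions with zero mean on the square torus and on the round two-sphere. For every exponent it equals the Euclidean constant, and it is not attained. The same holds on the cubic three-torus for all exponents between $10/3$ and $6$. This gives the sharp periodic Ladyzhenskaya inequalities in two and three dimensions, and the sharp periodic Sobolev inequality in three. We also settle the case of the square, left open by Benguria, Vallejos and Van Den Bosch, together with the cube and all triangles: the best constant is that of the sharpest corner, and there are no extremals. The proofs use relative isoperimetric inequalities and two weighted forms of $\alpha$-symmetrization, in which the zero mean condition compensates for the superlevel sets of large measure.
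\end{abstract}

\section{Introduction}\label{sec:intro}

This paper deals with the best constants in a family of interpolation inequalities on a \emph{box} $\Om$ of dimension $N\ge2$. By this we mean either a closed connected Riemannian manifold or a bounded Lipschitz domain of $\R^N$. No boundary condition is imposed.

The model case is the inequality of Ladyzhenskaya \cite{lady} on $\T^2=\R^2/\Z^2$,
\begin{equation}\label{eq:lady}
\int_{\T^2}u^4\le C\int_{\T^2}u^2\int_{\T^2}|\nabla u|^2\qquad\text{whenever }\int_{\T^2}u=0,
\end{equation}
a basic tool for the periodic Navier--Stokes equations. On $\R^2$ the best constant was found by Weinstein \cite{wei}. It is $2/\|Q\|_2^2=0.1709\ldots$, where $Q$ is the ground state of $-\Delta Q+Q=Q^3$. On the torus, as far as we know, the best constant has not been determined. The smallest admissible value known to us is $3\pi/32=0.2945\ldots$, due to Ilyin, Laptev and Zelik \cite{ilz}. The general problem is as follows.

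\begin{definition}
Let $2<p<\infty$, with $p\le 2N/(N-2)$ if $N\ge3$, and let $\sigma=N(p-2)/4$. We set
\[
R_p(u,\Om):=\frac{\int_\Om|u|^p}{\left(\int_\Om|\nabla u|^2\right)^{\sigma}\left(\int_\Om u^2\right)^{p/2-\sigma}},\qquad
G_p(\Om):=\sup\left\{R_p(u,\Om):u\in H^1(\Om)\setminus\{0\},\ \int_\Om u=0\right\}.
\]
The Euclidean constant $G_p(\R^N)$ is the supremum of $R_p(u,\R^N)$ over $H^1(\R^N)\setminus\{0\}$. For $0<\alpha\le\omega_N=|B_1|$ we also set
\[
G_{p,\alpha}:=\left(\frac{\omega_N}{\alpha}\right)^{p/2-1}G_p(\R^N).
\]
\end{definition}

The constant $G_p(\Om)$ is invariant under dilations of $\Om$. The number $G_{p,\alpha}$ is the best constant among radial functions in a cone $\Sigma_\alpha$ with vertex $0$ and $|\Sigma_\alpha\cap B_1|=\alpha$.

On a closed manifold, concentration at a point shows that $G_p(\Om)\ge G_p(\R^N)$. The reverse inequality is a global matter, and it fails on thin tori. Our first result is that it holds in the standard geometries.

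\begin{theorem}\label{thm:closed}
In each of the following cases $G_p(\Om)=G_p(\R^N)$, and $G_p(\Om)$ is not achieved:
\begin{enumerate}
\item $\Om$ is the square torus $\T^2$ or the round sphere $\mathbb S^2$, and $2<p<\infty$;
\item $\Om$ is a flat two-torus with shortest closed geodesic of length $\ell$, and either $|\Om|\le4\ell^2/\pi$ and $p>2$, or $|\Om|\le 8\ell^2/\pi$ and $p\ge4$;
\item $\Om$ is the cubic torus $\T^3=\R^3/\Z^3$, and $10/3\le p\le6$.
\end{enumerate}
\end{theorem}

Thus the best constant in \eqref{eq:lady} is Weinstein's. Case 3 contains the three-dimensional Ladyzhenskaya inequality ($p=4$). For $p=6$ it gives
\[
\int_{\T^3}|\nabla u|^2\ge 3\left(\frac\pi2\right)^{4/3}\left(\int_{\T^3}u^6\right)^{1/3}\qquad\text{whenever }\int_{\T^3}u=0,
\]
with the constant of Aubin and Talenti \cite{aubin,talenti} and no lower order term.

For Euclidean domains the problem was studied by Benguria, Vallejos and Van Den Bosch \cite{bvv1,bvv2}, with the exponent $p=2+4/N$ that arises in Lieb--Thirring theory. They showed that the existence of extremals depends on the shape of $\Om$. Extremals exist in smooth domains, in long rectangles and in cubes of dimension $N\ge10$, but not in the right isosceles triangle. They expected non-existence in the square too, and left this question open. Our second result answers it.

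\begin{theorem}\label{thm:poly}
In each of the following cases $G_p(\Om)=G_{p,\alpha}$, and $G_p(\Om)$ is not achieved:
\begin{enumerate}
\item $\Om=(0,L_1)\times(0,L_2)$, $\alpha=\pi/4$, and either $1\le L_2/L_1\le4/\pi$ and $p>2$, or $1\le L_2/L_1\le8/\pi$ and $p\ge4$;
\item $\Om$ is any triangle, $2\alpha$ is its smallest angle, and $p>2$;
\item $\Om=(0,1)^3$, $\alpha=\pi/6$, and $10/3\le p\le6$.
\end{enumerate}
In particular, for $N=2,3$ and $p=2+4/N$ we have $G_p((0,1)^N)=4G_p(\R^N)$.
\end{theorem}

Our starting point is the method used by Mazzoleni, Pellacci and Verzini \cite{mpv} for an eigenvalue optimization problem in population dynamics. They replace a function $u$ which lives on the whole box by a truncation $(u-t)^+$ whose support has prescribed measure. They then use a relative isoperimetric inequality to symmetrize such functions onto a cone. In a convex polytope, and for small supports, this yields exactly the constant of the sharpest vertex. They also point out the limit of the method: superlevel sets of large measure cannot be treated in this way.

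In our problem a single truncation would spoil the constant, so we act on all levels at once. Each superlevel set is sent to a sector of the cone, with a weight that decreases as the set fills the box. This lowers the Dirichlet integral enough to make up for the isoperimetric deficit of large sets. The resulting loss is then recovered from the condition $\int_\Om u=0$. We obtain the following criterion, from which both theorems follow.

\begin{theorem}\label{thm:criterion}
Let $\Om$ be a box and $0<\alpha\le\omega_N$. For measurable $E\subset\Om$ write $s=|E|/|\Om|$. Assume one of the following.
\begin{enumerate}
\item $p\ge2+4/N$ and, for every $E$,
\begin{equation}\label{eq:H1}
P(E,\Om)^2\ge N^2\alpha^{2/N}\big(|\Om|\,s(1-s)\big)^{2-2/N}\left(s^{4/N}+(1-s)^{4/N}\right).
\end{equation}
\item $N=2$, $p>2$ and, for every $E$,
\begin{equation}\label{eq:H2}
P(E,\Om)^2\ge4\alpha|\Om|\,s(1-s).
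\end{equation}
\end{enumerate}
Then $R_p(u,\Om)<G_{p,\alpha}$ for every $u\in H^1(\Om)\setminus\{0\}$ with zero mean.
\end{theorem}

The results extend to vector-valued functions, and they have a spectral counterpart.

\begin{corollary}\label{cor:spectral}
Let $\Om$, $p$, $\alpha$ be as in Theorem \ref{thm:closed} (with $\alpha=\omega_N$) or in Theorem \ref{thm:poly}.
\begin{enumerate}
\item $R_p(u,\Om)<G_{p,\alpha}$ for every $u\in H^1(\Om,\R^k)\setminus\{0\}$ with zero mean.
\item Let $\gamma=\frac{p}{p-2}-\frac N2$ be positive, $\theta=2\sigma/p$, and $0\le V\in L^{\gamma+N/2}(\Om)$. Let $\lambda_2$ be the second eigenvalue of $-\Delta-V$, with Neumann conditions if $\partial\Om\ne\emptyset$. If $\lambda_2<0$, then
\[
|\lambda_2|^\gamma<(1-\theta)^\gamma\,\theta^{N/2}\,G_{p,\alpha}^{2/(p-2)}\int_\Om V^{\gamma+N/2}.
\]
\end{enumerate}
\end{corollary}

For $\alpha=\omega_N$ the last constant is the Euclidean one-bound-state constant of Lieb--Thirring theory.

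Some neighboring cases are not covered here. These include the exponents $2<p<10/3$ in dimension three, the cubes of dimension $4\le N\le9$, and rectangles of intermediate length (see Remark \ref{rem:long}).

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:back} reviews earlier work and the isoperimetric results we need, and proves the estimate from below for $G_p(\Om)$. In Section \ref{sec:symm} we construct the two symmetrizations and prove Theorem \ref{thm:criterion}. In Section \ref{sec:sharp} we check its assumptions and complete the proofs of Theorems \ref{thm:closed}, \ref{thm:poly} and of Corollary \ref{cor:spectral}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $|E|$ is the volume of $E$, and $P(E,\Om)$ is its De Giorgi perimeter relative to $\Om$.
\item $I_\Om(v)=\inf\{P(E,\Om):E\subset\Om,\ |E|=v\}$ is the isoperimetric profile.
\item $f^\pm=\max\{\pm f,0\}$, and $\mathbf 1_E$ is the characteristic function of $E$.
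\item For a function $w$ on $(0,\infty)$,
\[
\Ecal_\alpha(w)=N^2\alpha^{2/N}\int_0^\infty\tau^{2-2/N}w'(\tau)^2\,d\tau
\]
is the Dirichlet integral of $x\mapsto w(\alpha|x|^N)$ in $\Sigma_\alpha$.
\end{itemize}

\section{Preliminaries and background}\label{sec:back}

\subsection{Gagliardo--Nirenberg inequalities in a box}

On compact manifolds, Sobolev and Gagliardo--Nirenberg inequalities with the Euclidean leading constant have been studied at length, for instance by Hebey and Vaugon \cite{hv} and by Ceccon and Montenegro \cite{cm}. They contain an additional lower order term, and so they do not determine $G_p(\Om)$. Without such a term, explicit bounds on $\T^2$ and $\mathbb S^2$ have been obtained by spectral methods. Besides \cite{ilz} we mention the estimate $G_p\le(4\pi)^{1-p/2}(p/2)^{p/2}$ of Ilyin, Kostianko and Zelik \cite{ikz,iz}. Explicit bounds for convex domains and cubes are given in \cite{bvv1}. For the Sobolev exponent in smooth domains, extremals exist by a result of Gir\~ao and Weth \cite{gw}.

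We use the Euclidean inequality only in the following form.

\begin{lemma}\label{lem:cone}
Let $w\in L^2(0,\infty)$ be non-negative, nontrivial and locally absolutely continuous, with $\Ecal_\alpha(w)<\infty$. Then
\[
\int_0^1w^p<G_{p,\alpha}\,\Ecal_\alpha(w)^\sigma\left(\int_0^\infty w^2\right)^{p/2-\sigma}.
\]
\end{lemma}

\begin{proof}
The function $v(x)=w(\omega_N|x|^N)$ belongs to $H^1(\R^N\setminus\{0\})$, hence to $H^1(\R^N)$ because $N\ge2$. It is equimeasurable with $w$, and $\int|\nabla v|^2=(\omega_N/\alpha)^{2/N}\Ecal_\alpha(w)$. Since $2\sigma/N=p/2-1$, the definition of $G_p(\R^N)$ shows that $\int_0^\infty w^p$ is at most the right hand side.

If the strict inequality failed, $w$ would vanish on $(1,\infty)$ and $v$ would achieve $G_p(\R^N)$. Then $-\Delta v+av=bv^{p-1}$ with $a\ge0$ and $b>0$. The strong maximum principle would give $v>0$ in $\R^N$, a contradiction.
\end{proof}

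\begin{proof}[Proof of Theorems \ref{thm:closed} and \ref{thm:poly} -- estimate from below]
In Theorem \ref{thm:closed} let $x_0$ be any point and $\alpha=\omega_N$. In Theorem \ref{thm:poly} let $x_0$ be a vertex with smallest angle, so that near $x_0$ the box is a cone $\Sigma_\alpha$. Take a nontrivial radial $\varphi\in C_c^\infty(\R^N)$ and let $\varphi_\eps(x)=\varphi(\operatorname{dist}(x,x_0)/\eps)$. As $\eps\to0$, for $r\ge1$,
\[
\eps^{-N}\int_\Om|\varphi_\eps|^r\to\frac{\alpha}{\omega_N}\int_{\R^N}|\varphi|^r,\qquad
\eps^{2-N}\int_\Om|\nabla\varphi_\eps|^2\to\frac{\alpha}{\omega_N}\int_{\R^N}|\nabla\varphi|^2.
\]
The mean $c_\eps$ of $\varphi_\eps$ is $O(\eps^N)$, which is negligible with respect to both $\|\varphi_\eps\|_2$ and $\|\varphi_\eps\|_p$. Hence
\[
R_p(\varphi_\eps-c_\eps,\Om)\to(\omega_N/\alpha)^{p/2-1}R_p(\varphi,\R^N).
\]
By Schwarz symmetrization and density, the supremum of $R_p(\varphi,\R^N)$ over such $\varphi$ is $G_p(\R^N)$. Therefore $G_p(\Om)\ge G_{p,\alpha}$.
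\end{proof}

\subsection{Isoperimetric profiles}

We collect here all the geometric information that we take from the literature.

\begin{theorem}\label{thm:iso2}
The following hold.
\begin{enumerate}
\item On the unit sphere $\mathbb S^2$, $I_{\mathbb S^2}(v)^2=v(4\pi-v)$ (see \cite{hhm}).
\item On a flat two-torus $\Om$ with shortest closed geodesic of length $\ell$,
\[
I_\Om(v)^2=\min\{4\pi v,\ 4\ell^2,\ 4\pi(|\Om|-v)\}
\]
(see \cite{hhm}).
\item In a convex polygon $\Om$, for $0<v<|\Om|$, $I_\Om(v)$ is achieved by a set whose relative boundary is a single segment or arc of circle. This curve meets $\partial\Om$ orthogonally, at two points which are not vertices (see \cite{cianchi,rv}).
\end{enumerate}
\end{theorem}

In dimension three, partial knowledge of the profile is enough for us.

\begin{theorem}\label{thm:iso3}
Let $I$ be the isoperimetric profile of the cube $(0,1)^3$.
\begin{enumerate}
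\item $I^{3/2}$ is concave (see \cite{rv}).
\item $I(1/2)=1$ (Hadwiger \cite{had}).
\item For $0<v\le0.12$ the eighths of balls centered at a vertex are isoperimetric, that is, $I(v)=3(\pi/6)^{1/3}v^{2/3}$ (Milman \cite{mil}, who proves this for $v\le0.120582$).
\item The profile of the torus $\R^3/(2\Z)^3$ at volume $8v$ equals $8I(v)$ (see \cite{ros}).
\end{enumerate}
\end{theorem}

\section{Symmetrization of functions with zero mean}\label{sec:symm}

By scaling we may assume in this section that $|\Om|=1$. We fix $u\in H^1(\Om)\setminus\{0\}$ with zero mean, and we denote by
\[
f(s):=\sup\{t\in\R:|\{u>t\}|>s\},\qquad0<s<1,
\]
its signed decreasing rearrangement. Since $f$ and $u$ are equimeasurable, $f\in L^p(0,1)$ and $\int_0^1f=0$.

\subsection{From isoperimetry to one variable}

The function $x\mapsto f(\alpha|x|^N)$ is the $\alpha$-symmetrization of $u$, which goes back to \cite{bandle,pt,lpt}. The next lemma is the standard P\'olya--Szeg\H{o} estimate behind \cite[Section 4.1]{mpv}. We keep the whole profile in place of a single isoperimetric constant.

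\begin{lemma}\label{lem:ps}
Let $J$ be continuous on $(0,1)$, with $0<J\le I_\Om$. Then $f$ is locally absolutely continuous in $(0,1)$, and
\[
\int_0^1J^2(f')^2\le\int_\Om|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
The function $\Phi(s)=\int_{\{u>f(s)\}}|\nabla u|^2$ is non-decreasing, with values in $[0,\int_\Om|\nabla u|^2]$. Let $0<a<b<1$ and $A=\{f(b)<u<f(a)\}$. Then $|A|\le b-a$, and $a\le|\{u>t\}|\le b$ for $f(b)<t<f(a)$. By the co-area formula and the Cauchy--Schwarz inequality,
\[
\big(f(a)-f(b)\big)\min_{[a,b]}J\le\int_{f(b)}^{f(a)}P(\{u>t\},\Om)\,dt=\int_A|\nabla u|\le(b-a)^{1/2}\big(\Phi(b)-\Phi(a)\big)^{1/2}.
\]
Summing over disjoint intervals and using Cauchy--Schwarz again, we get local absolute continuity. Dividing by $b-a$ and letting $b\to a$, we get $J^2(f')^2\le\Phi'$ a.e. Integration concludes the proof.
\end{proof}

We also need a special case of the Hardy--Littlewood--P\'olya majorization principle.

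\begin{lemma}\label{lem:hlp}
Let $r>1$, let $g\in L^r(0,1)$ be non-negative and non-increasing, and let $h\ge0$ be measurable. If $\int_0^sg\le\int_0^sh$ for every $s\in(0,1)$, then $\int_0^1g^r\le\int_0^1h^r$.
\end{lemma}

\begin{proof}
The superlevel sets of $g^{r-1}$ are intervals starting at $0$. The layer cake formula and H\"older's inequality then give $\int g^{r}\le\int g^{r-1}h\le\|g\|_r^{r-1}\|h\|_r$.
\end{proof}

\subsection{Large exponents: enlarging the superlevel sets}

In the first construction, the superlevel set of measure $s$ goes to the sector of measure $s/(1-s)$, with weight $1-s$. At the level of primitives this is the change of variables that turns a Brownian bridge into a Brownian motion, due to Doob \cite{doob}. This explains why it preserves the $L^2$ norm.

\begin{lemma}\label{lem:doob}
Let $f\in L^p(0,1)$ be non-increasing and locally absolutely continuous, with $\int_0^1f=0$. Let $F(s)=\int_0^sf$, and define
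\[
w(\tau):=(1-s)f(s)+F(s),\qquad\text{where }s=\frac{\tau}{1+\tau},\quad\tau>0.
\]
Then $w$ is non-negative and locally absolutely continuous, and
\begin{enumerate}
\item $\displaystyle\int_0^\infty w^2=\int_0^1f^2$;
\item $\displaystyle\int_0^1w^p\ge\int_0^1(f^+)^p$;
\item $\displaystyle\Ecal_\alpha(w)=N^2\alpha^{2/N}\int_0^1\big(s(1-s)\big)^{2-2/N}(1-s)^{4/N}f'(s)^2\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ has zero mean, $F(s)=-\int_s^1f$. Hence $w(\tau)=\int_s^1(f(s)-f(r))\,dr\ge0$. We will use that $\tau=s/(1-s)$ and $d\tau=(1-s)^{-2}ds$.

For the first claim we compute
\[
w^2\,d\tau=\left(f+\frac{F}{1-s}\right)^2ds=\left[f^2+\left(\frac{F^2}{1-s}\right)'\right]ds.
\]
Both boundary terms vanish, because $F(0)=0$ and $F(s)^2/(1-s)\le\int_s^1f^2$.

For the second claim, differentiation shows that $\int_0^\tau w=(1+\tau)F\big(\tau/(1+\tau)\big)$. The function $F$ is concave and $F(0)=0$, so $F(\lambda\tau)\ge\lambda F(\tau)$ for $\lambda,\tau\in(0,1)$. Choosing $\lambda=1/(1+\tau)$ we find
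\[
\int_0^\tau w\ge F(\tau),\qquad0<\tau<1.
\]
The left hand side is non-decreasing in $\tau$, so it is also at least $\max_{[0,\tau]}F=\int_0^\tau f^+$. Now Lemma \ref{lem:hlp} applies.

Finally, $w'(\tau)=(1-s)^3f'(s)$. Therefore
\[
\tau^{2-2/N}w'(\tau)^2\,d\tau=s^{2-2/N}(1-s)^{2+2/N}f'(s)^2\,ds,
\]
which is the third claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion} -- case 1]
Let $w_1$ and $w_2$ be the functions that Lemma \ref{lem:doob} associates with $f$ and with $s\mapsto-f(1-s)$. The third claim of that lemma, assumption \eqref{eq:H1} and Lemma \ref{lem:ps} give
\[
\Ecal_\alpha(w_1)+\Ecal_\alpha(w_2)=N^2\alpha^{2/N}\int_0^1\big(s(1-s)\big)^{2-2/N}\left((1-s)^{4/N}+s^{4/N}\right)(f')^2\,ds\le\int_\Om|\nabla u|^2.
\]
The first two claims and Lemma \ref{lem:cone} give
\[
\int_\Om|u|^p\le\int_0^1w_1^p+\int_0^1w_2^p<G_{p,\alpha}\big(\Ecal_\alpha(w_1)^\sigma+\Ecal_\alpha(w_2)^\sigma\big)\left(\int_\Om u^2\right)^{p/2-\sigma}.
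\]
The condition $p\ge2+4/N$ means $\sigma\ge1$. Hence $a^\sigma+b^\sigma\le(a+b)^\sigma$ for $a,b\ge0$, and the conclusion follows.
\end{proof}

\subsection{Small exponents: averaging the truncations}

When $\sigma<1$ the last step fails, and the $L^2$ norm has to be shared between $u^+$ and $u^-$. In the second construction the superlevel sets keep their measure $s$ and receive the weight $\sqrt{1-s}$. This amounts to symmetrizing an average of the truncations $(u-t)^+$, $t\ge0$.

\begin{lemma}\label{lem:trunc}
Let $N=2$. Let $g\in L^p(0,1)$ be non-increasing and locally absolutely continuous, positive on $(0,s_0)$ and zero on $[s_0,1)$, for some $s_0\in(0,1)$. Define
\[
z(s):=\int_s^1\sqrt{1-r}\,|g'(r)|\,dr\quad\text{for }0<s<1,\qquad z(s):=0\quad\text{for }s\ge1.
\]
Then $0\le z\le g$ on $(0,1)$, $z\not\equiv0$, and
\begin{enumerate}
\item $\displaystyle\int_0^1z^2\ge\int_0^1g^2-\left(\int_0^1g\right)^2$;
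\item $\|z\|_p/\|z\|_2\ge\|g\|_p/\|g\|_2$;
\item $\displaystyle\Ecal_\alpha(z)=4\alpha\int_0^1s(1-s)g'(s)^2\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d\nu=|g'(r)|\,dr$, so that
\[
g=\int_0^1\mathbf 1_{(0,r)}\,d\nu(r),\qquad z=\int_0^1\sqrt{1-r}\,\mathbf 1_{(0,r)}\,d\nu(r).
\]
In particular $0<z(s)\le\sqrt{1-s}\,g(s)$ on $(0,s_0)$. For $r,\rho\in(0,1)$ we have
\[
\min\{r,\rho\}\sqrt{(1-r)(1-\rho)}\ge\min\{r,\rho\}\big(1-\max\{r,\rho\}\big)=\min\{r,\rho\}-r\rho.
\]
Integrating with respect to $d\nu(r)\,d\nu(\rho)$ gives the first claim.

On $(0,s_0)$ we have $z'g-zg'=g'\,(\sqrt{1-s}\,g-z)\le0$ a.e., so $z/g$ is non-increasing. Let $c=\|g\|_2/\|z\|_2$. The function $(cz)^2-g^2$ has zero integral. It is non-negative up to some point and non-positive after it. Hence $\int_0^s(cz)^2\ge\int_0^sg^2$ for every $s$, and Lemma \ref{lem:hlp} with $r=p/2$ gives the second claim.

The third claim follows from $z'=\sqrt{1-s}\,g'$.
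\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion} -- case 2]
For $N=2$, \eqref{eq:H2} implies \eqref{eq:H1}. By case 1 we may thus assume $2<p<4$, that is, $\sigma=p/2-1\in(0,1)$. Set
\[
m=\int_0^1f^+=\int_0^1f^-,\qquad M_\pm=\int_0^1(f^\pm)^2,\qquad D_\pm=4\alpha\int_0^1s(1-s)\big((f^\pm)'\big)^2\,ds,
\]
and $M=M_++M_-=\int_\Om u^2$. By \eqref{eq:H2} and Lemma \ref{lem:ps}, $D_++D_-\le\int_\Om|\nabla u|^2$.

Let $s_0\in(0,1)$ be the first zero of $f$. By Cauchy--Schwarz, $m^2\le s_0M_+$ and $m^2\le(1-s_0)M_-$. Hence $m^2/M_++m^2/M_-\le1$, that is, $m^2\le M_+M_-/M$. Equivalently,
\begin{equation}\label{eq:variance}
M_\pm-m^2\ge M_\pm^2/M.
\end{equation}
Let $z$ be given by Lemma \ref{lem:trunc} with $g=f^+$. By that lemma, Lemma \ref{lem:cone} and \eqref{eq:variance},
\[
\int_0^1(f^+)^p\le M_+^{p/2}\,\frac{\|z\|_p^p}{\|z\|_2^p}<G_{p,\alpha}M_+^{1+\sigma}\left(\frac{D_+}{\|z\|_2^2}\right)^\sigma\le G_{p,\alpha}\,M^\sigma M_+^{1-\sigma}D_+^\sigma.
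\]
The choice $g(s)=f^-(1-s)$ gives the same estimate for $f^-$. We add the two and use H\"older's inequality for sums:
\[
\int_\Om|u|^p<G_{p,\alpha}M^\sigma\left(M_+^{1-\sigma}D_+^\sigma+M_-^{1-\sigma}D_-^\sigma\right)\le G_{p,\alpha}\,M\,(D_++D_-)^\sigma.
\]
Since $p/2-\sigma=1$, this is the conclusion.
\end{proof}

\section{Sharp constants on tori, spheres and polytopes}\label{sec:sharp}

It remains to verify \eqref{eq:H1} and \eqref{eq:H2}. We write $\xi=s(1-s)\in[0,1/4]$, so that $s^2+(1-s)^2=1-2\xi$.

\subsection{Two-dimensional boxes}

\begin{lemma}\label{lem:dim2}
The following hold.
\begin{enumerate}
\item The round sphere satisfies \eqref{eq:H2} with $\alpha=\pi$.
\item With $\alpha=\pi$, a flat two-torus satisfies \eqref{eq:H2} if $|\Om|\le4\ell^2/\pi$, and \eqref{eq:H1} if $|\Om|\le8\ell^2/\pi$.
\item With $\alpha=\pi/4$, a rectangle with sides $L_1\le L_2$ satisfies \eqref{eq:H2} if $L_2/L_1\le4/\pi$, and \eqref{eq:H1} if $L_2/L_1\le8/\pi$.
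\item A triangle with smallest angle $2\alpha$ satisfies \eqref{eq:H2}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim restates Theorem \ref{thm:iso2}(1).

On a flat torus, Theorem \ref{thm:iso2}(2) gives $P(E,\Om)^2\ge\min\{4\pi|\Om|\xi,4\ell^2\}$. The right hand side of \eqref{eq:H2} is $4\pi|\Om|\xi\le\pi|\Om|$. That of \eqref{eq:H1} is $4\pi|\Om|\xi(1-2\xi)\le\pi|\Om|/2$. This proves the second claim.

A subset of the rectangle extends by reflections to a subset of $\R^2/(2L_1\Z\times2L_2\Z)$, with the same volume fraction and four times the perimeter. This torus has $\ell=2L_1$ and area $4L_1L_2$, so the third claim follows from the second.

In a triangle, let $E$ be an isoperimetric set as in Theorem \ref{thm:iso2}(3). No two sides are parallel, so its relative boundary is an arc of circle. By orthogonality, the center lies on the line through each side that the arc meets. Hence one of $E$ and $\Om\setminus E$ is either a half disk or a sector centered at a vertex. In both cases it is a sector of opening $\vartheta\ge2\alpha$, and
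\[
P(E,\Om)^2\ge2\vartheta\min\{|E|,|\Om\setminus E|\}\ge4\alpha|\Om|\xi.\qedhere
\]
\end{proof}

The same comparison between tori with $|\Om|\le4\ell^2/\pi$ and the sphere underlies the work of Lin and Lucia \cite{ll} on the mean field equation.

\begin{remark}\label{rem:long}
Some bound on the aspect ratio is necessary, as observed in \cite{bvv2}. In the rectangle, $u=\cos(\pi x_2/L_2)$ gives $R_4(u,\Om)=3L_2/(2\pi^2L_1)$, which exceeds $4G_4(\R^2)$ when $L_2/L_1\ge4.5$. For $p=4$ our results leave undecided the ratios between $8/\pi=2.546\ldots$ and $4.5$.
\end{remark}

\subsection{The cube and the cubic torus}

\begin{lemma}\label{lem:dim3}
Inequality \eqref{eq:H1} holds in $(0,1)^3$ with $\alpha=\pi/6$, and in $\T^3$ with $\alpha=\omega_3$.
\end{lemma}

\begin{proof}
Let $I$ be the profile of the cube, and set $Y=I^{3/2}/\kappa$ with $\kappa=3^{3/2}(\pi/6)^{1/2}=(9\pi/2)^{1/2}$. Raising \eqref{eq:H1} to the power $3/4$, we see that we have to prove
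\[
Y(s)\ge\xi\left(s^{4/3}+(1-s)^{4/3}\right)^{3/4}.
\]
By symmetry we may assume $s\le1/2$. H\"older's inequality $\|a\|_{4/3}\le\|a\|_1^{1/2}\|a\|_2^{1/2}$, applied to the vector $a=(s,1-s)$, shows that the right hand side is at most
\[
\psi(s):=\xi(1-2\xi)^{1/4}.
\]
For $s\le0.12$, Theorem \ref{thm:iso3}(3) gives $Y(s)=s\ge\psi(s)$.

Now let $0.12\le s\le1/2$. The derivative of $\xi(1-2\xi)^{1/4}$ with respect to $\xi$ is
\[
(1-2\xi)^{1/4}-\frac\xi2(1-2\xi)^{-3/4},
\]
which is positive and decreasing on $[0,1/4]$. Since $\xi$ is concave in $s$, so is $\psi$. Therefore $\psi$ lies below its tangent line at $s=1/4$:
\[
\psi(s)\le\left(\frac58\right)^{1/4}\frac{13+68s}{160}\le\frac9{10}\cdot\frac{13+68s}{160}=:T(s).
\]
At the endpoints, by Theorem \ref{thm:iso3}(2) and (3),
\[
T(0.12)=0.119025<0.12=Y(0.12),\qquad T(1/2)=0.264375<\sqrt{\frac{2}{9\pi}}=Y(1/2).
\]
As $Y$ is concave and $T$ is affine, $Y\ge T\ge\psi$ on $[0.12,1/2]$. This proves the claim for the cube.

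In passing from the cube to $\R^3/(2\Z)^3$, both $|\Om|$ and $\alpha$ are multiplied by $8$. The right hand side of \eqref{eq:H1} is then multiplied by $64$. So is the square of the profile, by Theorem \ref{thm:iso3}(4). The claim for $\T^3$ follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:closed} and \ref{thm:poly} -- estimate from above]
By Lemmas \ref{lem:dim2} and \ref{lem:dim3}, Theorem \ref{thm:criterion} applies in every case listed. Hence $R_p(u,\Om)<G_{p,\alpha}$ for every admissible $u$. Together with the estimate from below, this shows that $G_p(\Om)=G_{p,\alpha}$ and that the supremum is not achieved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
With $\theta=2\sigma/p\in(0,1]$, the scalar inequality reads
\begin{equation}\label{eq:norms}
\|u\|_p^2<G_{p,\alpha}^{2/p}\,\|\nabla u\|_2^{2\theta}\,\|u\|_2^{2(1-\theta)}.
\end{equation}
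If $u=(u_1,\dots,u_k)$, then $\|u\|_p^2\le\sum_j\|u_j\|_p^2$ by the triangle inequality in $L^{p/2}$. Applying \eqref{eq:norms} to the nontrivial components, and then H\"older's inequality for sums, gives the first claim.

For the second claim let $r=\gamma+N/2=p/(p-2)$, so that $\theta=N/(2r)<1$ and $1-\theta=\gamma/r$. The span of the first two eigenfunctions contains a function $u$ with zero mean and $\|u\|_2=1$. Write $D=\|\nabla u\|_2^2$ and $t=G_{p,\alpha}^{2/p}\|V\|_r$. By H\"older's inequality and \eqref{eq:norms},
\[
|\lambda_2|\le\int_\Om Vu^2-D<tD^\theta-D\le(1-\theta)\,\theta^{\theta/(1-\theta)}\,t^{1/(1-\theta)}.
\]
Raising this to the power $\gamma$ completes the proof.
\end{proof}

\end{document}
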